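# On the exact entanglement needed to distinguish orthogonal two-qubit states locally

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how entangled a resource state, of any finite dimension, must be if it is to make a set of orthogonal states perfectly distinguishable by local operations and classical communication (LOCC). We show that the largest Schmidt weight such a resource can have is fixed exactly by a condition on unassisted measurements. For the four states $a|00\rangle+b|11\rangle$, $\bar b|00\rangle-\bar a|11\rangle$, $c|01\rangle+d|10\rangle$, $\bar d|01\rangle-\bar c|10\rangle$ this weight is $1/(1+|ab|+|cd|)$. We also find it for three of the states over a wide range of parameters. We then show that every two-qubit basis of average concurrence at least $1/3$ costs exactly one ebit of entanglement entropy, and that the constant $1/3$ cannot be replaced by $0.29$. Any three Bell states also cost exactly one ebit.

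---

Entanglement has two roles in local state discrimination. It can hide the identity of a state from separated parties, and it can be spent to recover that identity, for instance by teleportation [1]. Two orthogonal pure states can always be told apart by LOCC [2], while three Bell states cannot [3]. Ghosh, Kar, Roy, Sarkar, Sen(De) and Sen [4] considered the family

$$
\begin{aligned}
|A_1\rangle&=a|00\rangle+b|11\rangle, & |A_2\rangle&=\bar b|00\rangle-\bar a|11\rangle,\\
|A_3\rangle&=c|01\rangle+d|10\rangle, & |A_4\rangle&=\bar d|01\rangle-\bar c|10\rangle .
\end{aligned}\tag{1}
$$

They proved that the four states are locally indistinguishable unless all are product states, and that the first three are indistinguishable when $4|ab|^2-|cd|^2>3/4$. Walgate and Hardy [5] later classified the locally distinguishable sets of pure two-qubit states (see also [6]). The question that remains is how much entanglement has to be supplied.

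One ebit is always enough. Bounds on the average consumption were obtained in [7,8]. A resource consisting of two qubits must be maximally entangled, both for three Bell states [9] and for any basis containing an entangled state [10,11]. Resources of higher dimension can be cheaper, as shown for controlled-phase gates by Stahlke and Griffiths [12] and, with nearly optimal cost, by Schmitt and Sutter [13]. Bandyopadhyay [11] lists the cost with resources of unrestricted dimension as open, and singles out bases containing just one maximally entangled state and sets of three Bell states.

In this paper we settle both of these cases for two qubits, and make the results of [4] quantitative. Alice and Bob receive a single copy of the unknown state, together with a resource

$$
|\phi\rangle=\sum_j\sqrt{\lambda_j}\,|e_jf_j\rangle,\qquad \lambda_1\ge\lambda_2\ge\cdots, \tag{2}
$$

of finite Schmidt rank and entropy $H(\phi)=-\sum_j\lambda_j\log_2\lambda_j$. We call $\phi$ *sufficient* if a finite LOCC protocol then identifies the state with certainty. Let $\Lambda$ be the supremum of $\lambda_1$, and $\mathcal E$ the infimum of $H(\phi)$, over sufficient resources. Thus $-\log_2\Lambda$ is the cost in min-entropy and $\mathcal E$ is the cost in entropy.

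Local phase changes make the coefficients in (1) nonnegative, and we take $a\ge b$ and $c\ge d$. We write $x=ab$ and $y=cd$, so that the average concurrence [14] of the four states is $x+y$. We use $P[\psi]$ for $|\psi\rangle\langle\psi|$ and $h$ for the binary entropy. Our results are the following.

**(I)** *For the four states (1),*

$$
\Lambda=\frac1{1+x+y}, \tag{3}
$$

*and this value is attained.*

**(II)** *For any orthonormal two-qubit basis of average concurrence at least $1/3$, $\mathcal E=1$. A Bell pair is the only sufficient resource with $H(\phi)=1$.*

**(III)** *For $A_1,A_2,A_3$,*

$$
\Lambda\le\frac1{1+R_3},\qquad R_3=\frac{4x(x+y)}{1+4x+2y}, \tag{4}
$$

*and this value is attained whenever $R_3\ge ab-b^2$.*

**(IV)** *For any three Bell states, $\Lambda=2/3$ and $\mathcal E=1$. Again a Bell pair is the only sufficient resource with $H(\phi)=1$.*

We begin with the four states. The tool is a criterion that holds in all finite dimensions.

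*Let $\psi_1,\dots,\psi_N$ be orthonormal bipartite states and let $0<\lambda<1$. A sufficient resource with $\lambda_1\ge\lambda$ exists if and only if some LOCC measurement $\{E_i\}$, performed without any resource, satisfies*

$$
E_i\ge\lambda P[\psi_i]\quad\text{for all } i. \tag{5}
$$

*In that case one may use*

$$
\sqrt\lambda\,|00\rangle+\sqrt{1-\lambda}\,|11\rangle|\Phi_K\rangle . \tag{6}
$$

Here the first two registers are local flags, $\Phi_K$ is maximally entangled of rank $K$, and registers not displayed are in fixed local states. The number $K$ depends only on $N$, the dimensions and the number of moves in the protocol for $\{E_i\}$.

For a complete basis, the best $\lambda$ in (5) is $1/(1+R)$, where $R$ is the generalized robustness [15] of the measurement relative to LOCC. Robustness was used to limit local discrimination in [16]. The point here is that (5) is also sufficient.

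Necessity is short. If $\{\Pi_i\}$ discriminates perfectly with the help of $\phi$, then $\psi_i\otimes\phi$ is an eigenvector of $\Pi_i$ with eigenvalue one, so

$$
\Pi_i\ge P[\psi_i\otimes\phi]. \tag{7}
$$

Running the same protocol with the product state $|e_1f_1\rangle$ in place of $\phi$ gives $E_i=\langle e_1f_1|\Pi_i|e_1f_1\rangle\ge\lambda_1P[\psi_i]$.

For sufficiency, describe the protocol for $\{E_i\}$ as a finite tree. At a node $v$ one party applies local Kraus operators $M_j$ and announces $j$, which leads to the node $vj$. By polar decomposition we may take the $M_j$ to be square. A leaf $\ell$ carries a guess $i(\ell)$ and the product $L_\ell$ of the operators along its path, and $E_i=\sum_{i(\ell)=i}L_\ell^\dagger L_\ell$.

For $i(\ell)=i$ put $t_\ell=\sqrt\lambda\,L_\ell E_i^{-1}\psi_i$, with the inverse taken on the support. By (5),

$$
\sum_{i(\ell)=i}L_\ell^\dagger t_\ell=\sqrt\lambda\,\psi_i,\qquad \sum_{i(\ell)=i}\|t_\ell\|^2\le1 .
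$$

Choose numbers $n_\ell\ge\|t_\ell\|^2$ with $\sum_{i(\ell)=i}n_\ell=1$. Define operators with domain $\mathbb C^N$, working from the leaves to the root, by

$$
T_\ell=|t_\ell\rangle\langle i(\ell)|,\quad D_\ell=n_\ell|i(\ell)\rangle\langle i(\ell)|,\quad T_v=\sum_jM_j^\dagger T_{vj},\quad D_v=\sum_jD_{vj}.
$$

At a node $v$, let $M=\sum_j|j\rangle\otimes M_j$, which is an isometry. Let $\hat T=\sum_j|j\rangle\otimes T_{vj}$ and $W=(I-MM^\dagger)\hat T$. Then $T_v=M^\dagger\hat T$ and $\hat T=MT_v+W$, so that

$$
D_v-T_v^\dagger T_v=W^\dagger W+\sum_j\big(D_{vj}-T_{vj}^\dagger T_{vj}\big). \tag{8}
$$

By induction the left side is positive semidefinite. Call its square root $Q_v$, and put $\hat Q=\sum_j|j\rangle\otimes Q_{vj}$. At the root, $T|i\rangle=\sqrt\lambda\,\psi_i$, $D=I$ and $Q=\sqrt{1-\lambda}\,I$.

The flags in (6) split the state into branches, and each party can condition on his or her own flag. In any one branch the parties can teleport a register, or discard maximally entangled pairs by measuring and resetting them, *without disturbing the superposition*. Indeed, each of these operations involves one message that is uniform over some number $m$ of values. After the correction, it acts as $m^{-1/2}$ times the intended map. In the other branches the sender uses the Kraus operator $m^{-1/2}I$ for each message.

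We now show that, on input $\psi_i$, the parties can move down the tree so that their unnormalized state at $v$ is

$$
|00\rangle\,T_v|i\rangle+|11\rangle\,Q_v|i\rangle\,|\Phi\rangle, \tag{9}
$$

up to a factor independent of $i$. Here $\Phi$ is the unused part of $\Phi_K$, and the register $Q_v|i\rangle$ is held by one party. To reach (9) at the root, Bob teleports his system to Alice in branch 1, and she maps $\psi_i$ to $|i\rangle$.

Suppose that (9) holds at $v$ and that Alice is to move; Bob's moves are symmetric. If necessary, the register in branch 1 is first teleported to her. She applies $M$ in branch 0. In branch 1 she applies an isometry taking $Q_v|i\rangle$ to $W|i\rangle\oplus\hat Q|i\rangle$, which exists by (8).

She gives the first summand the flag value 2, and updates Bob's flag by teleporting a copy of this label. In branch 2 she teleports to Bob the tensor factor of $W|i\rangle$ corresponding to his system, and they discard the remaining pairs. The state is now

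$$
|00\rangle MT_v|i\rangle+|22\rangle W|i\rangle+|11\rangle\hat Q|i\rangle|\Phi'\rangle .
$$

Bob measures his flag with the Kraus operators $(|0\rangle\langle0|\pm|0\rangle\langle2|+|1\rangle\langle1|)/\sqrt2$, and Alice corrects the sign. She then exchanges her flag values 0 and 2 on the range of the local projector $I-MM^\dagger$. This range contains $W|i\rangle$ and is orthogonal to $MT_v|i\rangle$, so the state becomes

$$
|00\rangle\hat T|i\rangle+|11\rangle\hat Q|i\rangle|\Phi'\rangle .
$$

Measuring $j$ gives (9) at $vj$.

At a leaf, the squared norm of (9) is $\langle i|D_\ell|i\rangle$, which vanishes unless $i=i(\ell)$. The guess is therefore always correct. Each move teleports at most an $N$-level register, a qubit and one local system, which bounds $K$. This proves the criterion.

To prove (I), suppose first that (5) holds for the states (1). Write $E_i=\lambda(P[A_i]+S_i)$ with $S_i\ge0$, and put $R=1/\lambda-1$. For $S\ge0$, let $S_{mn}=\langle mn|S|mn\rangle$ and

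$$
g(S)=\sqrt{S_{00}S_{11}}+\sqrt{S_{01}S_{10}} .
$$

By the Cauchy–Schwarz inequality, $g(S+S')\ge g(S)+g(S')$.

Since $E_1$ has a positive partial transpose, $S=S_1$ satisfies $|x+\langle00|S|11\rangle|\le\sqrt{S_{01}S_{10}}$. Positivity of $S$ gives $|\langle00|S|11\rangle|\le\sqrt{S_{00}S_{11}}$. Hence $g(S_1)\ge x$, and in the same way

$$
g(S_1),\,g(S_2)\ge x,\qquad g(S_3),\,g(S_4)\ge y. \tag{10}
$$

As $\sum_iS_i=RI$, we get $2x+2y\le2R$, that is, $\lambda\le1/(1+x+y)$. For $x=y$ this bound also follows from the majorization argument in Section III of [7].

Conversely, let $\lambda=1/(1+x+y)$, and let

$$
F=\tfrac12(\sigma_x\otimes\sigma_x-\sigma_y\otimes\sigma_y),\qquad G=\tfrac12(\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y).
$$

Thus $F=|00\rangle\langle11|+|11\rangle\langle00|$ and $G=|01\rangle\langle10|+|10\rangle\langle01|$. The measurements $\{(I\pm F)/2\}$ and $\{(I\pm G)/2\}$ are LOCC, since it suffices that both parties measure $\sigma_x$, or both measure $\sigma_y$, according to a fair coin. The parties now do one of three things.

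- With probability $\lambda$ they measure in the computational basis, and on outcome $mn$ they guess $i$ with probability $|\langle mn|A_i\rangle|^2$.
- With probability $\lambda x$ they measure $\{(I\pm F)/2\}$ and guess 1 or 2.
- With probability $\lambda y$ they measure $\{(I\pm G)/2\}$ and guess 3 or 4.

This gives $S_{1,2}=x(I\mp F)/2\ge0$ and $S_{3,4}=y(I\mp G)/2\ge0$, and proves (I).

The protocol has two moves, so $K$ is an absolute constant. Since $\Lambda\ge1/2$, it follows that

$$
h(\Lambda)\le\mathcal E\le h(\Lambda)+(1-\Lambda)\log_2K .
$$

Hence $\mathcal E=(x+y)\log_2\frac1{x+y}+O(x+y)$ for weakly entangled bases of the form (1).

We turn to (II). The idea is that a resource whose two leading Schmidt weights differ must have a substantial tail, and the tail adds more entropy than the imbalance saves.

Let $(u,u')=u^T(\sigma_y\otimes\sigma_y)u'$. This symmetric form vanishes at $(u,u)$ when $u$ is a product vector, and $|(u,u')|\le\|u\|\,\|u'\|$. Choose the phases of the basis states $\psi_i$ so that $(\psi_i,\psi_i)=C_i$ is the concurrence, and put $\bar C=\frac14\sum_iC_i$.

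Let $\phi$ be sufficient. As in [11], write $\Pi_i=\sum_{k\in I_i}P[z_k]$, where the $z_k$ are product vectors between the two laboratories. Choose their phases so that $\alpha_k=\langle\psi_i\otimes\phi|z_k\rangle\ge0$ for $k\in I_i$. The two-qubit vectors $u_{kj}=\langle e_jf_j|z_k\rangle$ are product vectors. Completeness, together with $\Pi_i(\psi_i\otimes\phi)=\psi_i\otimes\phi$, gives

$$
\sum_k\langle u_{kj}|u_{kj'}\rangle=4\delta_{jj'},\qquad \sum_{k\in I_i}\alpha_ku_{kj}=\sqrt{\lambda_j}\,\psi_i,\qquad\sum_{k\in I_i}\alpha_k^2=1 .
$$

Define

$$
w_j=\tfrac12\bigoplus_i\bigoplus_{k\in I_i}\big(u_{kj}-\sqrt{\lambda_j}\,\alpha_k\psi_i\big),
$$

and extend the form to the direct sum. Expanding, and using $(u_{kj},u_{kj})=0$, we find

$$
\langle w_j|w_{j'}\rangle=\delta_{jj'}-\sqrt{\lambda_j\lambda_{j'}},\qquad (w_j,w_j)=-\bar C\lambda_j. \tag{11}
$$

In particular $\bar C\lambda_1\le1-\lambda_1$. Assume from now on that $\bar C\ge1/3$, so that $\lambda_1\le3/4$.

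Apply the bound on the form to the pair $w_1\pm\sqrt\kappa\,w_2$. For every $\kappa\ge0$, (11) gives

$$
\tfrac19(\lambda_1-\kappa\lambda_2)^2\le\big[1-\lambda_1+\kappa(1-\lambda_2)\big]^2-4\kappa\lambda_1\lambda_2 .
$$

Let $\tau=1-\lambda_1-\lambda_2$ be the weight of the tail. The inequality reads $\mu_1+2\beta\kappa+\mu_2\kappa^2\ge0$, where

$$
\mu_j=(1-\lambda_j)^2-\tfrac19\lambda_j^2,\qquad \beta=\tau-\tfrac89\lambda_1\lambda_2 .
$$

If $\beta<0$, this requires $\mu_1\mu_2\ge\beta^2$. Since $9(\mu_1\mu_2-\beta^2)=32\lambda_1\lambda_2\tau-(\lambda_1-\lambda_2)^2$, we conclude that

$$
\tau\ge\tfrac89\lambda_1\lambda_2\qquad\text{or}\qquad(\lambda_1-\lambda_2)^2\le32\lambda_1\lambda_2\tau. \tag{12}
$$

If $\lambda_1\le1/2$, then $H(\phi)\ge1$, with equality only for a Bell pair, and a Bell pair is sufficient by teleportation. So it remains to exclude the possibility that

$$
\lambda_1=\tfrac12(1+\delta),\qquad 0<\delta\le\tfrac12,\qquad H(\phi)\le1 .
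$$

We use the series

$$
1-h\Big(\frac{1+z}2\Big)=\sum_{n\ge1}\gamma_nz^{2n},\qquad\gamma_n=\frac1{2n(2n-1)\ln2},\qquad\sum_n\gamma_n=1 .
$$

It gives $1-h(\lambda_1)\le4[1-h(1/4)]\,\delta^2<0.755\,\delta^2$.

Put $q=\tau/(1-\lambda_1)$. Then $H(\phi)=h(\lambda_1)+(1-\lambda_1)H'$, where $H'$ is the entropy of a distribution with largest entry $1-q$. Therefore $(1-\delta)H'\le1.51\,\delta^2$, and so $H'\le0.755<h(1/4)$. Now $H'\ge h(q)$, and $H'\ge1$ if $q\ge1/2$. Hence

$$
(1-\delta)\,h(q)\le1.51\,\delta^2,\qquad q<\tfrac14. \tag{13}
$$

The first alternative in (12) fails, because $\frac89\lambda_1(1-q)>\frac13>q$. With $\nu=4q(1-q)$, the second alternative reads

$$
(\delta+\tau)^2\le\nu(1-\delta)(1-\delta^2),
$$

and in particular $\nu>0$. Since $\tau/\delta\ge q/2$, the left side is at least $\delta^2(1+q)$. Combining this with (13) gives $(1+q)h(q)/\nu\le1.51(1-\delta^2)$. Also $1.51\,\delta^2\ge h(q)/2$ by (13). Thus

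$$
(1+q)\frac{h(q)}\nu+\frac{h(q)}2\le1.51. \tag{14}
$$

On the other hand, the series with $z^2=1-\nu$ gives

$$
\frac{h(q)}{\nu}=\sum_{m\ge0}(1-\nu)^m\sum_{n>m}\gamma_n .
$$

The inner sum equals 1 for $m=0$, exceeds $0.27$ for $m=1$, and exceeds $0.15$ for $m=2$. For $m\ge3$ it is at least $1/[4(m+1)\ln2]$. It is therefore at least $1/(4m)$ for all $m\ge1$, and so

$$
\frac{h(q)}{\nu}\ge1+\tfrac14\ln\frac1\nu .
$$

Using also $q\ge\nu/4$ and $h(q)\ge\nu$, the left side of (14) is at least

$$
1+\tfrac14\ln\frac1\nu+\tfrac34\nu\;\ge\;\tfrac54+\tfrac14\ln3\;>\;1.52 .
$$

This contradiction proves (II).

Next we consider the three states $A_1,A_2,A_3$. The other triples reduce to this one by local unitaries, with $(a,b)$ and $(c,d)$ exchanged where appropriate. If $x=0$ the triple is distinguishable in the computational basis, so let $x>0$.

In the notation used for (I), we now have $S_1+S_2+S_3=RI+P[A_4]$. The bounds (10) give

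$$
2x+y\le R+\sqrt{(R+c^2)(R+d^2)} .
$$

The right side increases with $R$, and equality holds at $R=R_3$. This proves the bound (4).

To attain it, take $R=R_3$ and $\lambda=1/(1+R)$. Put $m=2x-R$, which is positive and satisfies $m+y=\sqrt{(R+c^2)(R+d^2)}$. Let

$$
r=\frac{m(R+d^2)}{m+y},\qquad s=\frac{m(R+c^2)}{m+y},\qquad \Gamma^2=\lambda\,\mathrm{diag}(m,r,s,m),
$$

in the order $00,01,10,11$. Since $rs=m^2$ and the largest entry is $\lambda s\le1$, the positive operator $\Gamma$ is a tensor product of two diagonal contractions. Each party applies the corresponding two-outcome filter.

If both filters succeed, the parties measure $\{(I\pm F)/2\}$. This contributes $(\Gamma^2\pm\lambda mF)/2$ to $E_1$ and $E_2$ respectively.

Otherwise they measure in the computational basis, with total effect $I-\Gamma^2$. They assign the outcomes $01$ and $10$ to $E_3$. They divide $00$ and $11$ at random between $E_1$ and $E_2$, so that $E_1$ receives

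$$
\lambda\,\mathrm{diag}(a^2+R-x,\;0,\;0,\;b^2+R-x)
$$

and $E_2$ receives the same with $a$ and $b$ exchanged. This is possible when $R\ge x-b^2$. The resulting operators are

$$
S_{1,2}=\tfrac12\big[\mathrm{diag}(R,r,s,R)\mp RF\big],\qquad
S_3=\mathrm{diag}(0,\,R+d^2-r,\,R+c^2-s,\,0)-yG .
$$

All three are positive semidefinite, the last because its two displayed diagonal entries are nonnegative with product $y^2$. The criterion now gives (III).

The condition $R_3\ge ab-b^2$ holds for all $c,d$ as soon as $2ab\ge1/\sqrt2$. Indeed, then $R_3\ge4x^2/(1+4x)\ge(\sqrt2-1)/2$, which is the maximum of $ab-b^2$. So (III) is exact throughout the region $4|ab|^2-|cd|^2>3/4$ of [4].

For three Bell states, $x=y=1/2$, and (III) gives $\Lambda=2/3$. For the entropy we use the following theorem of [9]. With the resource $\sqrt{(1+\epsilon)/2}\,|00\rangle+\sqrt{(1-\epsilon)/2}\,|11\rangle$, a separable measurement identifies one of three equiprobable Bell states with probability at most $(2+\sqrt{1-\epsilon^2})/3$.

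Suppose that a sufficient $\phi$ has $\lambda_1=(1+\delta)/2>1/2$ and $H(\phi)\le1$. Then $\delta\le1/3$. Also (13) holds, since its derivation used nothing else.

Compress the $\Pi_i$ to the two leading Schmidt levels on each side. This gives a separable measurement. By (7), it succeeds with probability at least $1-\tau$ when the resource is the normalized truncation of $\phi$. That truncation has $\epsilon=(\lambda_1-\lambda_2)/(1-\tau)\ge\delta$, so the theorem gives

$$
\tau\ge\tfrac13\big(1-\sqrt{1-\epsilon^2}\big)\ge\delta^2/6 .
$$

Together with (13) and $\tau=q(1-\delta)/2$, this yields $h(q)/q\le4.53$. The function $h(q)/q$ is decreasing and exceeds $4.68$ at $q=0.1$. Hence $q>0.1$ and $h(q)>0.46$. But (13) with $\delta\le1/3$ gives $h(q)<0.26$. This contradiction proves (IV).

Several special cases deserve separate mention.

**Case (1.1).** Every two-qubit basis containing a maximally entangled state costs exactly one ebit.

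To see this, note that the matrix $V_{ij}=(\psi_i,\psi_j)$ is symmetric and unitary. If $C_4=1$, so is its leading $3\times3$ block. The row norms of this block give $2|V_{12}|^2=1-C_1^2-C_2^2+C_3^2$. Its cofactors give $C_3=|V_{11}V_{22}-V_{12}^2|\ge|V_{12}|^2-C_1C_2$. Together these imply $C_1+C_2\ge1-C_3$. Hence $\bar C\ge1/2$, and (II) applies.

**Case (1.2).** For $a=c=\cos\theta$ and $b=d=\sin\theta$, the concurrence is $C=\sin2\theta$. Here $\mathcal E=1$ for $C\ge1/3$, while $\mathcal E<1$ for $C\le0.29$.

The first claim is (II). For the second, it suffices to implement $e^{i\theta\sigma_z\otimes\sigma_z}$ [7]. Protocols for this gate that use less than one ebit are given in [12,13]. We include a short one only to locate the transition, and claim no priority for it.

Use (6) with $K=2$ and $\lambda=1/(1+C)$. In branch 1, apply $e^{i\omega\sigma_z\otimes\sigma_z}$ with $\omega=\theta+\pi/4$. This is done by the one-ebit protocol of [17], whose two messages are uniformly random. Alice then measures $\sigma_x$ on her flag, and Bob corrects the sign. For $\sigma_z$ eigenvalues $s,t=\pm1$ of the two qubits, Bob's flag is left in the state

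$$
\xi_{s,t}=\sqrt\lambda\,\big(|0\rangle+\sqrt C\,e^{i\omega st}|1\rangle\big),\qquad \langle\xi_{-1,t}|\xi_{1,t}\rangle=\lambda\cos2\theta\;e^{2i\theta t}.
$$

Choose $\chi$ with $\cos2\chi=\lambda\cos2\theta$. The vectors $e^{i\theta st}(e^{is\chi}|0\rangle+e^{-is\chi}|1\rangle)/\sqrt2$ have the same overlaps, so Bob can map $\xi_{s,t}$ to them by a unitary controlled by $t$. He measures the flag, and Alice removes the phase $e^{\pm is\chi}$.

The entropy of this resource is $h(\lambda)+1-\lambda$. It increases with $C$ and is below $0.994$ at $C=0.29$.

**Case (2.1).** For $(|00\rangle\pm|11\rangle)/\sqrt2$ together with $A_3$, $\Lambda=(3+2y)/(4+4y)$ for all $c,d$. It falls from $3/4$ to $2/3$ as $A_3$ becomes maximally entangled.

**Case (2.2).** For $A_1$ and $A_2$ together with $(|01\rangle+|10\rangle)/\sqrt2$, we have $R_3=x$, so $\Lambda=1/(1+|ab|)$ for all $a,b$. The method of [4] was inconclusive for this triple.

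**Case (2.3).** Three Bell states can be distinguished by LOCC with a resource having $\lambda_1=2/3$. Such a resource cannot be converted into a Bell pair with certainty [18], and by (IV) its entropy nevertheless exceeds one ebit. The value $2/3$ was previously known to be attainable with positive-partial-transpose measurements [19].

In conclusion, the min-entropy cost of perfect local discrimination is determined exactly by the unassisted condition (5). For the four states (1) it equals $\log_2(1+|ab|+|cd|)$. The entropy cost is exactly one ebit for three Bell states and for every two-qubit basis of average concurrence at least $1/3$, whatever the Schmidt rank of the resource.

All our lower bounds on the cost use only separability of the measurement, so they also cover LOCC with infinitely many rounds. For a mixed resource they bound the entanglement of formation, because every vector in the support of a sufficient state is itself sufficient. They concern a resource supplied in advance, and say nothing about the average cost of [7], where entanglement is drawn only when needed. We have not found the exact value of $\mathcal E$ below average concurrence $1/3$, nor decided whether (4) is attained when $R_3<ab-b^2$.
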